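\documentclass[11pt]{amsart}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\op}[1]{\operatorname{#1}}

\numberwithin{equation}{section}

\begin{document}

\title[Hilbert's tenth problem via square differences]{Hilbert's tenth problem in anticyclotomic towers via square differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hilbert's tenth problem, anticyclotomic towers, rank stability, square differences}
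\subjclass[2020]{11U05, 11G05, 11B30}

\begin{abstract}
Ray and Weston proved that $\Z$ is diophantine in the ring of integers of each layer of the anticyclotomic $\Z_p$-extension of an imaginary quadratic field $K$, provided that the odd prime $p$ splits in $K$ and that there is a suitable pair of $p$-congruent elliptic curves over $K$. We give a short proof that needs neither proviso. It combines a classical descent on the curves $y^2=x^3-Dx$ with a weak bound for sets of integers without square differences, which we also prove. It uses no Iwasawa theory and, unlike the known proofs of the Denef--Lipshitz conjecture, no theorem on linear equations in primes.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert's tenth problem for a ring asks for an algorithm that decides which polynomial equations have a solution in that ring. Over $\Z$ there is no such algorithm, by the work of Davis, Putnam and Robinson \cite{DPR} and Matiyasevich \cite{Mat}. The negative answer passes to the ring of integers $\cO_L$ of a number field as soon as $\Z$ is a diophantine subset of $\cO_L$, in which case $L/\Q$ is called \emph{integrally diophantine} (cf. Definition \ref{def dioph}).

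\begin{conjecture}[Denef--Lipshitz \cite{DL}]\label{conj}
Every number field is integrally diophantine over $\Q$.
\end{conjecture}

The early work on this conjecture, based on Pell equations, settled it for
\begin{itemize}
\item totally real fields and their quadratic extensions \cite{DL,Den},
\item fields with a single complex place \cite{Phe,Shl89,Vid},
\item abelian fields \cite{SS}.
\end{itemize}
Later progress rests on the following criterion \cite{Shl08}, which grew out of \cite{Poo02,CPZ}. A short proof of it is given in \cite{Poo25}.

\begin{theorem}[Shlapentokh]\label{shlap}
An extension of number fields $L/F$ is integrally diophantine if some elliptic curve $E_{/F}$ satisfies $\op{rank}E(L)=\op{rank}E(F)>0$.
\end{theorem}

Ray and Weston \cite[Theorem 1.4]{RW} used this criterion to prove Conjecture \ref{conj} for the layers of the anticyclotomic $\Z_p$-extension of an imaginary quadratic field $K$ in which the odd prime $p$ splits. They assume that there are two $p$-congruent elliptic curves over $K$ satisfying a list of conditions. Their proof uses a control theorem, an Euler characteristic formula and a comparison of $\lambda$-invariants.

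Conjecture \ref{conj} has since been proved in general by Koymans and Pagano \cite{KP}, by Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS}, and by Zywina \cite{Zyw}. All three proofs require several linear forms to take prime values simultaneously in a number field. This is supplied by Kai's extension \cite{Kai} of the Green--Tao--Ziegler theorem. For the shortest of the three, \cite{ABHS}, a three primes theorem over number fields obtained by the method of Vinogradov and Mitsui is enough. That proof also relies on a theorem of Yu on Selmer groups of hyperelliptic Jacobians (cf. \cite[Lemma 2.3 and Proposition 3.1]{ABHS}).

\subsection{Main results}
We prove the conclusion of the theorem of Ray and Weston without their auxiliary hypotheses, and without the inputs just described.

\begin{theorem}\label{main theorem}
Let $p$ be an odd prime and let $K=K_0\subset K_1\subset\cdots$ be the layers of a $\Z_p$-extension of an imaginary quadratic field $K$, for instance the anticyclotomic one. Then $K_n/\Q$ is integrally diophantine for every $n\geq 0$. In particular, Hilbert's tenth problem is unsolvable over every $\cO_{K_n}$.
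\end{theorem}

This contains \cite[Theorem 1.4]{RW}. Taking $K=\Q(\sqrt{-5})$ and $p=3$, one also recovers \cite[Theorem 1.5]{RW} with no machine computation. We climb the tower one layer at a time, by means of the next result.

\begin{theorem}\label{rank theorem}
Let $F$ be a number field containing $i=\sqrt{-1}$, and let $L/F$ be a cyclic extension of odd prime degree $p$. Then there is $D\in F^\times$ such that the elliptic curve $E_D:y^2=x^3-Dx$ satisfies
\[\op{rank}E_D(L)=\op{rank}E_D(F)>0.\]
\end{theorem}

The proof of Theorem \ref{rank theorem} quotes only textbook results, chiefly the Mordell--Weil theorem, descent by a $2$-isogeny, class field theory, the Chebotarev density theorem and the transformation law of the theta function.

\subsection{Method of proof}
If $a-b=dz^2$, then the curve
\begin{equation}\label{curve and point}
y^2=x^3-abd^2x\qquad\text{contains the point}\qquad P=(ad,\ ad^2z).
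\end{equation}
We first choose $d$ so as to minimize the part of a Selmer group that measures the growth of the rank in $L/F$. Odd primes that are inert in $L/F$ do not affect this part. So the rank does not grow if $a$ and $b$ have only inert prime factors and satisfy a congruence condition. It remains to find two such elements that differ by $d$ times a nonzero square. They exist because the set of such elements is too large to avoid these differences.

The plan of combining a descent with an additive statement that supplies a point is due to Koymans and Pagano \cite{KP}. The closest argument to ours is that of \cite{ABHS}, which also fixes a twist with small Selmer group and then modifies it only at inert primes. These are the \emph{silent primes} of Mazur and Rubin \cite{MR18}. Shrinking a Selmer group by twisting at one prime is also a method of Mazur and Rubin, who applied it to cyclic extensions of odd degree in \cite{MR10}.

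The new point is the use of the family \eqref{curve and point}, in which the prime factors of $z$ play no role. In \cite{ABHS} the prime factors of all three terms of an equation must be controlled. Here only two terms are constrained, and both lie in the same set. Therefore a crude lower bound for the size of that set suffices, and nothing about its distribution is needed. We use that $p$ is odd throughout, and we do not claim a new proof of Conjecture \ref{conj} for all number fields.

\subsection{Organization}
Section \ref{s 2} recalls the descent map and the formal properties of diophantine extensions. The element $d$ is chosen in section \ref{s 3}, and the elements $a$ and $b$ are found in section \ref{s 4}. These two sections are independent of each other. Theorems \ref{rank theorem} and \ref{main theorem} are deduced in section \ref{s 5}.

\section{Preliminaries}\label{s 2}

\subsection{Descent on the curves $E_D$}
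Let $k$ be a field of characteristic $0$ containing $i$, and let $D\in k^\times$. The endomorphism ring of $E_D$ is $\Z[i]$, with $i$ acting by $(x,y)\mapsto(-x,iy)$. Define
\[\delta:E_D(k)\longrightarrow k^\times/k^{\times2}\]
by $\delta(O)=1$, $\delta(0,0)=-D$, and $\delta(x,y)=x$ for $x\neq0$. This is a homomorphism, and its kernel is the image of $E_{-4D}(k)$ under an isogeny of degree $2$ (cf. \cite[Proposition X.4.9]{Sil}). For $u\in k^\times$, the map
\begin{equation}\label{scaling}
E_{Du^4}\xrightarrow{\ \sim\ }E_D,\qquad (x,y)\mapsto(x/u^2,\,y/u^3)
\end{equation}
is an isomorphism that preserves $\delta$. Since $-4=(1+i)^4$, the isogeny above may be viewed as an endomorphism of degree $2$, that is, as a unit times $1+i$. Hence
\begin{equation}\label{kernel}
\ker\delta=(1+i)E_D(k).
\end{equation}

The next lemma is a case of Tate local duality, but it can be checked by hand.

\begin{lemma}\label{isotropy}
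If $k$ is a finite extension of $\Q_2(i)$, then the quadratic Hilbert symbol of $k$ is trivial on $\delta(E_1(k))\times\delta(E_1(k))$.
\end{lemma}

\begin{proof}
The Hilbert symbol satisfies $(\alpha,\beta)=(-\alpha\beta,\alpha+\beta)$ when $\alpha+\beta\neq0$. As $-1$ is a square, this gives $(\alpha,\beta)=(\alpha\beta,\alpha\pm\beta)$ whenever $\alpha\pm\beta\neq0$. The map $\delta$ is trivial on $E_1[2]$, so consider points $(x_1,y_1)$ and $(x_2,y_2)$ with $y_1y_2\neq0$. If $x_1=\pm x_2$, then $(x_1,x_2)=(x_1,-x_1)=1$. Otherwise, since $x_j^2-1=y_j^2/x_j$ lies in the square class of $x_j$,
\begin{align*}
(x_1,x_2)&=(x_1^2-1,\,x_2^2-1)=(x_1x_2,\,x_1^2-x_2^2)\\
&=(x_1x_2,\,x_1-x_2)\,(x_1x_2,\,x_1+x_2)=(x_1,x_2)^2=1.\qedhere
\end{align*}
\end{proof}

\subsection{Integrally diophantine extensions}

\begin{definition}\label{def dioph}
A subset of $\cO_L$ is \emph{diophantine} if it is the set of first coordinates of the solutions in $\cO_L$ of a finite system of polynomial equations over $\cO_L$. An extension of number fields $L/F$ is \emph{integrally diophantine} if the subset $\cO_F$ of $\cO_L$ is diophantine.
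\end{definition}

We shall use two standard facts (cf. \cite{DL}).

\begin{lemma}\label{formal}
Let $F\subseteq L\subseteq L'$ be number fields.
\begin{enumerate}
\item If $L'/L$ and $L/F$ are integrally diophantine, then so is $L'/F$.
\item If $L'/F$ is integrally diophantine, then so is $L/F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a system defining $\cO_F$ in $\cO_L$, and add equations over $\cO_{L'}$ that force each unknown into $\cO_L$. For (2), take a system defining $\cO_F$ in $\cO_{L'}$. Write each unknown except the first as an $\cO_L$-linear combination of fixed generators of $\cO_{L'}$, expand the equations in an $L$-basis of $L'$, and clear denominators.
\end{proof}

\section{Selmer groups of twists}\label{s 3}

In this section and the next, $L/F$ is as in Theorem \ref{rank theorem}. Let $\sigma$ generate $G=\op{Gal}(L/F)$, and set
\[N:=1+\sigma+\dots+\sigma^{p-1},\qquad V:=\{s\in L^\times/L^{\times2}\mid Ns=1\}.\]
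Then $V$ is a module over $R:=\F_2[G]/(N)$. Since $p$ is odd, $R$ is a product of fields, and the only element of $V$ fixed by $\sigma$ is $1$.

\begin{definition}
Call $d\in\cO_F$ \emph{admissible} if $d\equiv1\pmod 8$ and the ideal $d\cO_F$ is squarefree. For such $d$ and a finite prime $w$ of $L$, define a subgroup of $L_w^\times/L_w^{\times2}$ by
\[W_w(d):=\begin{cases}\delta(E_1(L_w))&\text{if }w\mid2,\\ \{1,d\}&\text{if }w\mid d,\\ \text{the classes of even valuation}&\text{if }w\nmid2d.\end{cases}\]
The Selmer group $S_d$ consists of the $s\in V$ that lie in $W_w(d)$ for every $w$.
\end{definition}

The group $S_d$ is an $R$-submodule of $V$. It is finite, because its elements have even valuation outside a fixed finite set of primes. The Hilbert symbol $(\ ,\ )_w$ is trivial on $W_w(d)\times W_w(d)$ for every $w$. Indeed, for $w\mid2$ this is Lemma \ref{isotropy}, for $w\mid d$ we have $(d,d)_w=(d,-1)_w=1$, and for $w\nmid 2d$ any two units pair trivially.

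\begin{proposition}\label{minimal}
Let $d$ be admissible, with $\#S_d$ as small as possible. Then $S_d$ has no submodule isomorphic to $R$.
\end{proposition}

\begin{proof}
Suppose that $s\in S_d$ generates such a submodule. Then the only relation among the $p$ conjugates of $s$ is that their product is $1$. So there is a character $Rs\to\{\pm1\}$ that is $-1$ on $s$ and $\sigma^{-1}s$, and $+1$ on the other conjugates.

Let $H$ be the ray class field of $F$ modulo $8d$. The Kummer extension $L(\sqrt{Rs})$ is linearly disjoint from $LH$ over $L$. Indeed, if $t\in V$ and $\sqrt t\in LH$, then $L(\sqrt t)/F$ is abelian, so $\sigma t=t$ and hence $t=1$. By the Chebotarev density theorem there is a prime $w_0\nmid 2d$ of $L$, unramified and of degree one over $\Q$, which splits completely in $LH$ and whose Frobenius in $L(\sqrt{Rs})$ is the above character. The prime of $F$ below $w_0$ splits completely in $LH$, so it has a generator $\pi\equiv1\pmod{8d}$. Thus $d\pi$ is admissible. Among the $p$ primes $w_j:=\sigma^jw_0$ above $\pi$, where $j\in\Z/p\Z$, the class $\sigma^js$ is a nonsquare exactly at $w_j$ and $w_{j+1}$. It has even valuation at all of them.

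Now let $t\in S_{d\pi}$. For $w\nmid\pi$ we have $W_w(d\pi)=W_w(d)$, as $\pi$ is a square at the primes dividing $d$. Hence $(\sigma^js,t)_w=1$ for these $w$. The infinite places are complex, so Hilbert reciprocity gives
\[1=\prod_{w\mid\pi}(\sigma^js,t)_w=(-1)^{\op{ord}_{w_j}t\,+\,\op{ord}_{w_{j+1}}t}\qquad\text{for all }j.\]
The $p$ numbers $\op{ord}_{w_j}t$ therefore have the same parity. Their sum is even because $Nt=1$, so all of them are even. As $t$ lies in $\{1,d\pi\}$ at $w_j$, it is a square at each $w_j$. It follows that $t\in S_d$ and $t\neq s$. Thus $S_{d\pi}\subsetneq S_d$, contrary to the choice of $d$.
\end{proof}

Call a nonzero element of $\cO_F$ \emph{silent} if every prime dividing it is inert in $L$.

\begin{lemma}\label{local}
Let $d$ be admissible, and let $D=cd^2$, where $c\equiv1\pmod{32d}$ is silent. Then $\delta(E_D(L))\cap V\subseteq S_d$.
\end{lemma}

\begin{proof}
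Let $s\in\delta(E_D(L))\cap V$. We check that $s\in W_w(d)$ for each $w$.

Suppose $w\mid2$. By Hensel's lemma, $c$ is a fourth power and $d$ is a square in $L_w$. So \eqref{scaling} gives $\delta(E_D(L_w))=\delta(E_1(L_w))$.

Suppose $w\mid d$. Again $c$ is a fourth power in $L_w$, so we may work on $y^2=x(x^2-d^2)$. Here $\delta(0,0)=-d^2$ is a square. If $x\neq0$ and $\op{ord}_wx\neq\op{ord}_wd$, then $x^2-d^2$ is a nonzero square, and hence so is $x$. If $x=du$ with $u$ a unit, then $y^2=d^3u(u^2-1)$. Since $\op{ord}_wd\in\{1,p\}$ is odd, this forces $u\equiv\pm1\pmod w$. So $u$ is a square, and $x$ lies in the class of $d$.

Suppose $w\mid c$, and let $v$ be the prime of $F$ below $w$. Then $v\nmid2$ and $\op{Gal}(L_w/F_v)=G$. The map $F_v^\times/F_v^{\times2}\to L_w^\times/L_w^{\times2}$ is injective because $p$ is odd, and both groups have order $4$. So $G$ acts trivially on $L_w^\times/L_w^{\times2}$, and in this group $s=s^p=Ns=1$.

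Suppose $w\nmid2D$. Then $\delta(0,0)$ is a unit. If $x\neq0$ is not a unit, then $2\op{ord}_wy$ equals $\op{ord}_wx$ or $3\op{ord}_wx$, so $\op{ord}_wx$ is even.
\end{proof}

\begin{proposition}\label{stable}
Let $d$ be as in Proposition \ref{minimal}, and let $D=cd^2$, where $c\equiv1\pmod{32d}$ is silent. Then $\op{rank}E_D(L)=\op{rank}E_D(F)$.
\end{proposition}

\begin{proof}
It suffices to show that the kernel $M$ of $N:E_D(L)\to E_D(F)$ is finite. Since $\delta$ commutes with $G$, Lemma \ref{local} gives $\delta(M)\subseteq S_d$. If $Q\in E_D(L)$ and $(1+i)Q\in M$, then $NQ$ is killed by $1+i$, hence by $p-1$. So $Q':=Q-NQ$ lies in $M$, and $(1+i)Q'=(1+i)Q$. In view of \eqref{kernel}, $\delta$ therefore embeds $M/(1+i)M$ in $S_d$.

By the Mordell--Weil theorem, $M$ is a finitely generated module over the ring $\Z[i][G]/(N)\simeq\Z[\zeta_{4p}]$, whose quotient by $1+i$ is $R$. If $M$ were infinite it would be faithful, and Nakayama's lemma would give $M/\lambda M\neq0$ for every maximal ideal $\lambda$. As $R$ is a product of fields, $M/(1+i)M$ would then contain a copy of $R$. This contradicts Proposition \ref{minimal}.
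\end{proof}

\section{Square differences}\label{s 4}

Furstenberg \cite{Fur} and S\'ark\"ozy \cite{Sar} showed that a set of integers without square differences has density zero. We need the following quantitative form, in which any exponent larger than $1/3$ would serve. Much stronger bounds are known (cf. \cite{PSS,GS}). We include a proof to show how little analysis is involved. It is an energy increment argument of a familiar kind (cf. \cite{Gre,LM}), phrased in terms of measures as in \cite{KM}. The estimate for the theta function goes back to Hardy and Littlewood \cite{HL}.

\begin{lemma}\label{squares}
Let $X\geq2$ be an integer. If no two elements of $B\subseteq\{1,\dots,X\}$ differ by a nonzero square, then $\#B\ll X(\log X)^{-2/5}$.
\end{lemma}

\begin{proof}
Write $e(\theta)=e^{2\pi i\theta}$, and let $\|\theta\|$ be the distance from $\theta$ to $\Z$. For $0<t\leq1/10$, put
\[\vartheta(\tau):=\sum_{z\in\Z}e^{\pi iz^2\tau},\qquad f_t(\theta):=t^{1/2}\,\vartheta(2\theta+it).\]
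Jacobi's formula reads $f_t(\theta)=(t/u)^{1/2}\sum_{z\in\Z}e^{-\pi z^2/u}$, where $u=t-2i\theta$. If $|\theta|\leq t$, the term $z=0$ has real part greater than $0.56$, and the other terms contribute less than $0.01$ because $\op{Re}(1/u)\geq2$. Hence
\begin{equation}\label{theta 1}
\op{Re}f_t(\theta)\geq1/2\ \text{ if }\|\theta\|\leq t,\qquad |f_t(\theta)|\leq f_t(0)\leq2\ \text{ for all }\theta.
\end{equation}
The group $\op{SL}_2(\Z)$ permutes the functions $(\op{Im}\tau)^{1/4}|\vartheta_j(\tau)|$ attached to the three even theta constants, one of which is $\vartheta$ (cf. \cite[Chapter I]{Mum}). Their series show that $|\vartheta_j|\leq2$ on the standard fundamental domain. Moving $\tau$ into that domain, we find coprime integers $q\geq0$ and $h$, depending on $\tau$, such that
\begin{equation}\label{theta 2}
|\vartheta(\tau)|\leq2\,|q\tau-h|^{-1/2}.
\end{equation}

Let $\mathcal M$ be the set of probability measures $\nu$ on $\R/\Z$ with $\int e(z^2\theta)\,d\nu=0$ for all integers $z\neq0$. It is stable under pushforward by $\theta\mapsto n^2\theta$ for every $n\geq1$.

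\smallskip
\noindent\emph{Claim. Let $\nu\in\mathcal M$, $t>0$ and $m=\nu\{\|\theta\|\leq t\}$. If $t\leq2^{-8}m^2$, then some $\nu'\in\mathcal M$ satisfies $\nu'\{\|\theta\|\leq 2^{18}m^{-4}t\}\geq m+2^{-11}m^3$.}
\smallskip

Let $Y$ be the set of $\theta$ with $\|\theta\|>t$ and $|f_t(\theta)|>m/8$. Since $\nu\in\mathcal M$, we get from \eqref{theta 1} that
\[m/8\geq t^{1/2}=\int\op{Re}f_t\,d\nu\geq m/2-m/8-2\nu(Y),\]
so $\nu(Y)\geq m/8$. Put $Q:=2^8m^{-2}$. For $\theta\in Y$, the bound \eqref{theta 2} gives $|q(2\theta+it)-h|<Qt\leq1$. Therefore $1\leq q<Q$ and $\|2q\theta\|<Qt$. A single $q$ satisfies these inequalities on a subset $Y'\subseteq Y$ with $\nu(Y')\geq m/(8Q)=2^{-11}m^3$. On the disjoint sets $Y'$ and $\{\|\theta\|\leq t\}$ we have $\|4q^2\theta\|\leq4Q^2t=2^{18}m^{-4}t$. So the pushforward $\nu'$ of $\nu$ by $\theta\mapsto(2q)^2\theta$ proves the claim.

We may assume that $B$ is nonempty. By hypothesis, the measure
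\[\nu_0:=\frac1{\#B}\Big|\sum_{b\in B}e(b\theta)\Big|^2d\theta\]
lies in $\mathcal M$. Its density is at least $\#B/2$ for $\|\theta\|\leq t_0:=1/(8X)$, so $m_0:=\nu_0\{\|\theta\|\leq t_0\}\geq\#B/(8X)$. Apply the claim for as long as its hypothesis holds. This produces triples $(\nu_j,t_j,m_j)$ with $t_{j+1}=2^{18}m_j^{-4}t_j$ and $m_{j+1}\geq m_j+2^{-11}m_j^3$. From any value $m$, the mass doubles within $O(m^{-2})$ steps, and it never exceeds $1$. Summing a geometric series, we see that the process stops after $J\ll m_0^{-2}$ steps. At that point
\[2^{-8}m_0^2<t_J\leq(2^{18}m_0^{-4})^J/(8X).\]
Hence $\log X\ll m_0^{-2}\log(2/m_0)\ll m_0^{-5/2}$, which proves the lemma.
\end{proof}

\begin{proposition}\label{pair}
Let $d\in\cO_F$ be nonzero and let $\fm$ be a nonzero ideal of $\cO_F$. Then there are silent elements $a\equiv b\equiv1\pmod\fm$ and a nonzero $z\in\Z$ such that $a-b=dz^2$.
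\end{proposition}

\begin{proof}
Suppose not. Let $A$ be the set of silent elements congruent to $1$ modulo $\fm$, and let $r=[F:\Q]$. Implied constants may depend on $L/F$, $d$ and $\fm$.

Choose a $\Z$-basis $1,\omega_2,\dots,\omega_r$ of $\cO_F$. Each element of $\cO_F$ can be written uniquely as $\rho+d(x_1+x_2\omega_2+\dots+x_r\omega_r)$, with $x_j\in\Z$ and with $\rho$ in a fixed set of representatives for $\cO_F/d\cO_F$. For fixed $\rho,x_2,\dots,x_r$, no two values of $x_1$ that give elements of $A$ differ by a nonzero square. By Lemma \ref{squares}, the number of elements of $A$ with all conjugates at most $X$ in absolute value is therefore $O(X^r(\log X)^{-2/5})$.

Let $I$ be the set of integral ideals of $F$ that are prime to $\fm$ and have only inert prime factors. If a ray class modulo $\fm$ meets $I$, then so does its inverse, which is one of its powers. So each $\fa\in I$, after multiplication by one of finitely many fixed ideals in $I$, has a generator $a\in A$. The units congruent to $1$ modulo $\fm$ have finite index in $\cO_F^\times$. By the unit theorem we may thus take all conjugates of $a$ to be $O((\op{Nm}\fa)^{1/r})$. It follows that $I$ contains $O(X(\log X)^{-2/5})$ ideals of norm at most $X$. By partial summation, as $s\to1^+$,
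\[Z(s):=\sum_{\fa\in I}(\op{Nm}\fa)^{-s}\ll\int_0^\infty u^{-2/5}e^{-(s-1)u}\,du\ll(s-1)^{-3/5}.\]

On the other hand, consider the Euler product of $\zeta_F(s)^p/\zeta_L(s)$. A prime of $F$ that splits in $L$ contributes $1$, and an inert prime $v$ contributes at most $(1-(\op{Nm}v)^{-s})^{-p}$. The finitely many primes that ramify or divide $\fm$ contribute a bounded factor. Both zeta functions have a simple pole at $s=1$, so
\[Z(s)^p\gg\zeta_F(s)^p/\zeta_L(s)\gg(s-1)^{1-p}.\]
Since $p\geq3$, this gives $Z(s)\gg(s-1)^{-2/3}$. As $2/3>3/5$, we have a contradiction.
\end{proof}

\section{Proofs of the main results}\label{s 5}

\begin{proof}[Proof of Theorem \ref{rank theorem}]
Since $1$ is admissible, we may choose $d$ as in Proposition \ref{minimal}. Fix a prime $v\mid2$ of $F$. The torsion subgroup of $E_1(F_v)$ is finite (cf. \cite[Proposition VII.6.3]{Sil}). So there is an integer $\ell\geq5$ such that no torsion point $(x,y)\in E_1(F_v)$ has $x^2\equiv1\pmod{2^\ell}$ and $x^2\neq1$.

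By Proposition \ref{pair}, there are silent elements $a\equiv b\equiv1\pmod{2^\ell d}$ with $a-b=dz^2\neq0$ for some $z\in\Z$. Put $D:=abd^2$. Proposition \ref{stable}, applied with $c=ab$, gives $\op{rank}E_D(L)=\op{rank}E_D(F)$.

The point $P=(ad,ad^2z)$ lies in $E_D(F)$, since
\[(ad)^3-abd^2\cdot ad=a^2d^3(a-b)=(ad^2z)^2.\]
In $F_v$ we can write $D=u^4$. The isomorphism \eqref{scaling} sends $P$ to a point of $E_1(F_v)$ with $x^2=a^2d^2/D=a/b$. As $a/b\equiv1\pmod{2^\ell}$ and $a/b\neq1$, this point has infinite order. Hence $\op{rank}E_D(F)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
The field $K(i)$ is a quadratic extension of a totally real field, so $K(i)/\Q$ is integrally diophantine by Denef's theorem \cite{Den}. Since $p$ is odd, $K_j(i)/K_{j-1}(i)$ is cyclic of degree $p$ for each $j\geq1$. It is integrally diophantine by Theorems \ref{rank theorem} and \ref{shlap}. Lemma \ref{formal}(1) now shows that $K_n(i)/\Q$ is integrally diophantine, and Lemma \ref{formal}(2) shows the same for $K_n/\Q$. An algorithm for Hilbert's tenth problem over $\cO_{K_n}$ would therefore give one over $\Z$, which is impossible by \cite{Mat}.
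\end{proof}

\end{document}
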